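\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\CC{\mathcal C}
\def\Max{\mathbf M}
\def\divv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Supercritical Brinkman--Forchheimer equations]
{Sharp dissipativity and attractors for slightly compressible Brinkman--Forchheimer equations with supercritical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The slightly compressible Brinkman--Forchheimer system is studied in a bounded 3D domain, with Dirichlet boundary conditions and a nonlinearity growing like $|u|^{2l}u$, where $l>2$ is arbitrary. It is shown that, in contrast to the case $l\le2$, there is no bounded absorbing set in the energy space. Initial data whose pressure is bounded in the Morrey space $L^{2,\mu}$ are absorbed if and only if $\mu\ge1-2/l$, and a compact attractor for such data is constructed for every $l$ and every permeability tensor. Its $H^2\times H^1$ regularity and the existence of an exponential attractor are proved for all $l$ under a monotonicity condition, and for every permeability tensor in a range $2<l<l_*$.
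\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the longtime behavior of the slightly compressible Brinkman--Forchheimer system
\begin{equation}\label{bf}
\begin{cases}
\Dt u-\Delta u+\nabla p+f(u)=g,\quad u\big|_{\partial\Omega}=0,\quad u\big|_{t=0}=u_0,\\
\Dt p+\divv(Du)=0,\quad p\big|_{t=0}=p_0
\end{cases}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^3$. The unknowns are the velocity $u$ and the pressure $p$ of a fluid in a porous medium. The permeability tensor $D$ is a symmetric positive definite matrix, $g\in L^2(\Omega)$, and the Forchheimer term $f(u)$ grows like $|u|^{2l}u$.

For the incompressible equations the value of $l$ plays no role in the final result: smooth attractors exist for every $l$, see Kalantarov and Zelik \cite{KZ12}, and Stone and Zelik \cite{SZ} for the non-autonomous convective problem. System \eqref{bf} was investigated by Kalantarov and Zelik in \cite{KZ}. For $l\le2$ they proved that it is dissipative in the spaces
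$$
E:=L^2(\Omega)\times\bar L^2(\Omega),\qquad
E^1:=[H^2(\Omega)\cap H^1_0(\Omega)]\times[H^1(\Omega)\cap\bar L^2(\Omega)],
$$
where the bar means zero mean value, and that it has global and exponential attractors which are bounded in $E^1$. (In the introduction of \cite{KZ} the first factor of $E$ is written as $H^1_0$, but the estimates there use the $L^2$-norm.) The supercritical case $l>2$ was left open in \cite[Remark 5.6]{KZ} for lack of a dissipative estimate in $E$, a difficulty which was expected to be technical. We know of no later result on this case.

Our aim is to show that the obstruction is real and to find the phase space in which it disappears. We assume that $f\in C^1(\R^3,\R^3)$ has the form $f(u)=\varphi(\CC u\cdot u)u$, where $\CC$ is a symmetric positive definite matrix and
\begin{equation}\label{phi}
\beta^{-1}z^l-C\le\varphi(z)\le\beta z^l+C,\qquad -C\le z\varphi'(z)\le C(1+z^l),\qquad z>0,
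\end{equation}
with $\beta\ge1$ and $l>2$. The usual Forchheimer law $\varphi(z)=a_0+a_1\sqrt z+a_2z^l$, $a_2>0$, is included. The following exponents are fixed throughout:
$$
m:=\frac{2l+2}{2l+1},\qquad m':=2l+2,\qquad \sigma:=1+\frac1l,\qquad \lambda:=1-\frac2l.
$$
They satisfy $\lambda=3-2\sigma$ and $\sigma(2-m)=m$. We extend functions on $\Omega$ by zero, and define the Morrey norms and the corresponding phase spaces by
$$
\|p\|_{L^{2,\mu}}^2:=\sup_{x\in\R^3,\,\rho>0}\rho^{-\mu}\int_{B_\rho(x)}p^2,\qquad
\EE_\mu:=\{(u,p)\in E:\ p\in L^{2,\mu}\},
$$
where $0\le\mu\le3$ and $\|(u,p)\|_{\EE_\mu}:=\|u\|_{L^2}+\|p\|_{L^{2,\mu}}$. Thus $\EE_0=E$. By the H\"older inequality, $L^{2,\lambda}$ contains $L^{3l/(l+1)}(\Omega)$, and hence contains $L^3(\Omega)$ and $H^{1/2}(\Omega)$ whatever $l$ is.

Our main result holds for all $l>2$ and all $D$ and $\CC$:
\begin{quote}
{\it There is a bounded subset of $E$ which absorbs every bounded subset of $\EE_\mu$ if and only if $\mu\ge\lambda$. Problem \eqref{bf} is dissipative in the critical space $\EE_\lambda$ and has a compact attractor $\mathcal A$, which attracts the bounded subsets of $\EE_\lambda$ in the norm of $E$.}
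\end{quote}
See Theorems \ref{Th.no}, \ref{Th.dis} and \ref{Th.attr}. In particular, the restriction $l\le2$ cannot be removed from the attractor theorems of \cite{KZ} as they are stated there.

We also recover the other conclusions of \cite{KZ} for data in $\EE_\lambda$: exponential attraction to a ball of $E^1$, dissipativity in $E^1$, and an exponential attractor (Theorems \ref{Th.reg} and \ref{Th.exp}). Here we need one of two conditions:
\begin{itemize}
\item[(A)] $l>2$ is arbitrary, and $Df'(u)\eta\cdot\eta\ge0$ for all $\eta\in\R^3$ and all large $|u|$;
\item[(B)] $D$ and $\CC$ are arbitrary, and $l<l_*$, where $l_*=l_*(\Omega,D,\CC,\beta)>2$.
\end{itemize}
Condition (A) is automatic if $\CC$ is proportional to $D$, in particular in the isotropic case; see Remark \ref{Rem.A} for other examples. Under (A), every single trajectory starting in $E$ converges to $\mathcal A$. If both conditions fail, we do not know whether $\mathcal A$ is smooth or finite-dimensional.

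The threshold has a simple origin. At large amplitudes the term $f(u)$ dominates $\Delta u$, and in the isotropic case \eqref{bf} formally becomes $\Dt p=\divv(|\nabla p|^{m-2}\nabla p)$. The critical Lebesgue exponent for the smoothing effect of this fast diffusion equation is $3(2-m)/m=3l/(l+1)$, see \cite{BIV}, and it exceeds $2$ exactly when $l>2$. System \eqref{bf} has no maximum principle, and we reach the scalar regime only through a blow-up argument. The main difficulty is that $p^2$ may concentrate in this limit. We remove the concentrations by weights built from Newtonian potentials, in the spirit of the concentration-cancellation of DiPerna and Majda \cite{DM}. For related questions about wave equations, see \cite{HT} on supercritical damping, and \cite{LMZ}, where an absorbing set fails to exist for another reason, the degeneracy of the damping.

The plan is the following. In \S\ref{s2} we collect the basic estimates and construct the counterexample. Dissipativity in $\EE_\lambda$ is proved in \S\ref{s3} and asymptotic regularity in \S\ref{s4}. The attractors are constructed in \S\ref{s5}, and \S\ref{s6} deals with general data in $E$ and with open questions. Three inequalities of real analysis are placed in Appendix \ref{sA}.

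We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\langle p\rangle$ for the mean value. Results of \cite{KZ} are numbered as in its arXiv version.

\section{Well-posedness, partial smoothing and loss of dissipativity}\label{s2}

In this section and the next one the force may depend on time, $g\in L^\infty(\R_+,L^2(\Omega))$. Positive constants $c,C,K,\alpha$ and monotone functions $Q$ depend only on $\Omega$, $D$, $f$ and a bound for the norm of $g$, unless stated otherwise. It follows from \eqref{phi} that
\begin{equation}\label{f}
\begin{gathered}
f(u)\cdot Du\ge c|u|^{m'}-C,\qquad |f(u)|^m\le C(1+|u|^{m'}),\\
|f'(u)|\le C(1+|u|^{2l}),\qquad \CC f'(u)\eta\cdot\eta\ge-C|\eta|^2.
\end{gathered}
\end{equation}
We use the notation
$$
\xi:=(u,p),\quad X:=(Du,u)+\|p\|^2,\quad e(u):=|\nabla u|^2+|u|^{m'},\quad G:=g-\Dt u.
$$

\begin{definition}
A weak solution of \eqref{bf} is a distributional solution $\xi\in C([0,\infty),E)$ such that $u\in L^2(0,T;H^1_0)\cap L^{m'}(0,T;L^{m'})$ for every $T$.
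\end{definition}

The first proposition is essentially contained in \cite[\S2 and Remark 5.6]{KZ}. We give the proof since the form of the right-hand sides will matter.

\begin{proposition}\label{P.basic}
For every $\xi_0\in E$ there is a unique weak solution. It satisfies
\begin{gather}
\tfrac12X'+(D\nabla u,\nabla u)+(f(u),Du)=(g,Du),\label{id}\\
X'+c\int_\Omega e(u)\le C,\label{en}\\
\vartheta(t-s)\int_\Omega e(u(t))+\int_s^t\vartheta(\tau-s)\|\Dt u(\tau)\|^2\,d\tau\le C(X(s)+t-s),\label{sm}
\end{gather}
where $0\le s<t$ and $\vartheta(\tau):=\min\{1,\tau\}$. Two solutions with the same force satisfy
\begin{equation}\label{lip}
\|\xi_1(t)-\xi_2(t)\|_E\le Ce^{Kt}\|\xi_1(0)-\xi_2(0)\|_E.
\end{equation}
If $g$ is independent of time, then for almost all $t$
\begin{equation}\label{dt}
\begin{aligned}
\|\Dt\xi(t)\|_E^2&\le C(1+X(t-1))&&\text{if }t\ge1,\\
\|\Dt\xi(t)\|_E&\le Q(\|\xi_0\|_{E^1})e^{Kt}&&\text{if }\xi_0\in E^1.
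\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For a weak solution, $\Dt p\in L^2(0,T;L^2)$ and $\Dt u$ belongs to $L^2(0,T;H^{-1})+L^m(0,T;L^m)$, the dual of the class of $u$. Hence the equations may be multiplied by $Du$ and $p$, which gives \eqref{id} and \eqref{en}. Write the system as $\Dt\xi+A(\xi)=(g,0)$. With respect to the inner product $(\CC u_1,u_2)+(p_1,p_2)$ we have, by \eqref{f},
\begin{equation}\label{mon}
\big(A(\xi_1)-A(\xi_2),\xi_1-\xi_2\big)\ge c\|\nabla(u_1-u_2)\|^2-C\|\xi_1-\xi_2\|_E^2.
\end{equation}
This implies \eqref{lip} and uniqueness.

Next, $\CC f$ is the gradient of $\mathcal F(u):=\frac12\int_0^{\CC u\cdot u}\varphi$. Multiplication by $\CC\Dt u$ gives $W'+c\|\Dt u\|^2\le C(1+\|\nabla u\|^2)$, where
$$
W:=\tfrac12(\CC\nabla u,\nabla u)+\int_\Omega\mathcal F(u)-(p,\divv(\CC u)).
$$
Since $c\int e(u)-C(1+X)\le W\le C(\int e(u)+1+X)$, we obtain \eqref{sm} after multiplying by $\vartheta(\tau-s)$, integrating and using \eqref{en}. The computation is legitimate for the Galerkin scheme in which $u$ is expanded in Dirichlet eigenfunctions and the second equation is unchanged. Estimates \eqref{en} and \eqref{sm} then give the compactness needed for existence, and by uniqueness the scheme can be started at any time $s$.

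If $g$ is autonomous, we apply \eqref{lip} to $\xi(\cdot+h)$ and $\xi$ and get $\|\Dt\xi(t)\|_E\le C\|\Dt\xi(\tau)\|_E$ for almost all $\tau\in(t-\frac12,t)$. Averaging in $\tau$ proves the first line of \eqref{dt}. If $\xi_0\in E^1$, then $A(\xi_0)\in E$, and \eqref{mon} gives $\|\xi(h)-\xi_0\|_E\le Q(\|\xi_0\|_{E^1})h$ for $h\le1$. The second line now follows from \eqref{lip}.
\end{proof}

As in \cite{KZ}, we shall often regard a solution as a solution of the truncated system
\begin{equation}\label{tr}
-\Delta u+\nabla p+f(u)=G(t),\qquad \Dt p+\divv(Du)=0.
\end{equation}
The exponent $\lambda$ first appears in the following local estimate.

\begin{lemma}\label{L.cac}
For almost all $t$ and all balls $B_\rho\subset\R^3$ with $\rho\le1$,
\begin{equation}\label{cac}
\int_{B_\rho}e(u)\le C\Big(\int_{B_{2\rho}}p^2+\rho^\lambda+\rho^2\|G\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(B_{2\rho})$ be a cut-off function with $\chi=1$ on $B_\rho$ and $|\nabla\chi|\le C/\rho$. We multiply the first equation of \eqref{tr} by $\chi^4Du$ and obtain
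$$
\int\chi^4e(u)\le C\Big(\int_{B_{2\rho}}p^2+\rho^{-2}\int\chi^2|u|^2+\rho^2\|G\|^2+\rho^3\Big).
$$
It remains to use $\rho^{-2}\chi^2|u|^2\le\eb\chi^4|u|^{m'}+C_\eb\rho^{-2\sigma}$ on $B_{2\rho}$.
\end{proof}

\begin{corollary}\label{C.prop}
If $\xi_0\in\EE_\lambda$, then $\xi\in C([0,\infty),\EE_\lambda)$, and $\|\xi(t)\|_{\EE_\lambda}\le C(1+\|\xi_0\|_{\EE_\lambda})$ for $t\le1$.
\end{corollary}

\begin{proof}
Since $\Omega$ is bounded, it suffices to consider radii $\rho\le1$. Put $y_\rho(t):=\rho^{-\lambda/2}\sup_x\|p(t)\|_{L^2(B_\rho(x))}$ and $\gamma:=1+\|G\|^{1/2}\|\nabla u\|^{1/2}$. Then $\min\{\rho\|G\|,\|\nabla u\|\}\le\rho^{\lambda/2}\gamma$. Covering $B_{2\rho}$ by a fixed number of balls of radius $\rho$, we deduce from \eqref{cac} that
$$
\rho^{-\lambda/2}\|\Dt p\|_{L^2(B_\rho(x))}\le C\rho^{-\lambda/2}\|\nabla u\|_{L^2(B_\rho(x))}\le C(y_\rho+\gamma).
$$
Write $\gamma-1=(t\|G\|^2)^{1/4}(\|\nabla u\|^2)^{1/4}t^{-1/4}$. By \eqref{en}, \eqref{sm} and the H\"older inequality, $\gamma$ is integrable on bounded intervals and $\int_0^1\gamma\le C(1+\|\xi_0\|_E)$. The Gronwall inequality bounds $y_\rho$ uniformly in $\rho$, and the displayed estimate then gives the continuity.
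\end{proof}

We now show that no weaker Morrey norm can be used.

\begin{theorem}\label{Th.no}
Let $0\le\mu<\lambda$. There is a constant $C_0$ such that, for all $R,T>0$, one can find $p_0\in C_0^\infty(\Omega)\cap\bar L^2(\Omega)$ with $\|p_0\|_{L^{2,\mu}}\le C_0R$ for which the solution starting from $(0,p_0)$ satisfies
$$
\|p(t)\|\ge R/2,\qquad 0\le t\le T.
$$
Thus no bounded subset of $E$ absorbs or attracts all bounded subsets of $\EE_\mu$. In particular, \eqref{bf} has no global attractor in $E$.
\end{theorem}

\begin{proof}
Let $u_0=0$ and $\|p_0\|=R$. The second equation and \eqref{en} give
\begin{equation}\label{low}
(p(t),p_0)=R^2+\int_0^t(Du,\nabla p_0)\,d\tau\ge R^2-C\|\nabla p_0\|_{L^m}t^{1/m}(R^2+t)^{1/m'}.
\end{equation}
Fix $\pi\in C_0^\infty(B_1)$ with $\int\pi=0$ and $\|\pi\|=1$. Divide a fixed cube in $\Omega$ into $N:=\lceil\eb^{-\mu/3}\rceil^3$ equal cubes with centers $x_j$, and set
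$$
p_0(x):=RN^{-1/2}\eb^{-3/2}\sum_{j=1}^N\pi\Big(\frac{x-x_j}\eb\Big).
$$
For small $\eb$ the supports are disjoint, so $\|p_0\|=R$. The integral of $p_0^2$ over a ball of radius $\rho\le1$ is at most $CR^2$ times $\eb^{\mu-3}\rho^3$ if $\rho\le\eb$, times $\eb^\mu$ if $\eb\le\rho\le N^{-1/3}$, and times $\rho^3$ if $\rho\ge N^{-1/3}$. Hence $\|p_0\|_{L^{2,\mu}}\le C_0R$. On the other hand,
$$
\|\nabla p_0\|_{L^m}^m=CR^mN^{1-m/2}\eb^{3-5m/2}=CR^m(N\eb^\lambda)^{1-m/2}\to0
$$
as $\eb\to0$, because $\mu<\lambda$. The assertion follows from \eqref{low}.
\end{proof}

\section{Dissipativity in the critical Morrey space}\label{s3}

We begin with a Liouville theorem for the limit problem of the blow-up argument. We need the following chain rule. Suppose that $\Dt p+\divv v=0$ in an open subset of $\R\times\R^3$, with $p\in L^2_{loc}$, $\nabla p\in L^m_{loc}$ and $v\in L^{m'}_{loc}$. If $\Psi'$ is Lipschitz, then
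\begin{equation}\label{chain}
\Dt\Psi(p)+\divv(\Psi'(p)v)=v\cdot\nabla\Psi'(p).
\end{equation}
Indeed, this holds for mollified $p$ and $v$, and on the right-hand side the first factor converges strongly in $L^{m'}_{loc}$ and the second weakly in $L^m_{loc}$. Below, $\Max$ is the Hardy--Littlewood maximal operator in $x$.

\begin{lemma}\label{L.liou}
Let $\|p(t)\|_{L^{2,\lambda}(\R^3)}$ be bounded for $t<0$, and let $\nabla p\in L^m_{loc}$ and $v\in L^{m'}_{loc}$. If
\begin{equation}\label{dg}
\Dt p+\divv v=0,\qquad v\cdot\nabla p\le-c(|v|^{m'}+|\nabla p|^m)
\end{equation}
in $(-\infty,0)\times\R^3$, then $p=0$.
\end{lemma}

\begin{proof}
Fix $k,R>0$ and put $z:=(|p|-k)_+$, $w:=(1+|x|/R)^{-1}$ and $y:=\int wz^2$. Since $\lambda<1$, summation over dyadic annuli gives $\int wp^2\le CR^\lambda$. We use \eqref{chain} with $\Psi(p)=z^2/2$ and the test function $w\chi^2(x/L)$, where $\chi$ is a cut-off function and $L\ge R$. The flux term is at most $CR^{-1}\int w\chi(x/L)z|v|$. By the Young inequality and \eqref{dg}, after letting $L\to\infty$,
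$$
y'+c\int w|\nabla z|^m\le CR^{-m}\int wz^m\le Ck^{m-2}R^{\lambda-m}.
$$
Comparing $z(x)$ with its mean over $B_\rho(x)$, we see that $z\le C(\rho\Max|\nabla z|+\rho^{-\sigma})$ for all $\rho>0$. The optimal $\rho$ gives $z^2\le C(\Max|\nabla z|)^m$. The $A_1$ constant of $w$ does not depend on $R$, so $y\le C\int w|\nabla z|^m$, and therefore
$$
y'+cy\le Ck^{m-2}R^{\lambda-m}.
$$
As $y$ is bounded on $(-\infty,0)$, it follows that $y\le Ck^{m-2}R^{\lambda-m}$. Since $\lambda<m$, we get $z=0$ by letting $R\to\infty$. Finally, $k>0$ was arbitrary.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{P.half}
There is $n_0\ge2$ with the following property. Let $M\ge n_0$, $1\le t_0<t_1$, and let a weak solution satisfy $\|\xi(t)\|_{\EE_\lambda}\le M$ on $[t_0-1,t_1]$. If
\begin{equation}\label{alt}
t_1-t_0\ge n_0M^{2-m}\qquad\text{or}\qquad\|\xi(t_0)\|_{\EE_\lambda}\le M/n_0,
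\end{equation}
then $\|\xi(t_1)\|_{\EE_\lambda}\le M/2$.
\end{proposition}

\begin{proof}
Suppose that for every $n$ there is a counterexample with $n_0=n$, the forces being uniformly bounded. We do not indicate the dependence of $\xi$, $M$, $t_0$, $t_1$ on $n$, and we pass to subsequences freely. Put $\nu:=M^{m-2}$, so that $\nu\to0$.

{\it Step 1. The energy is small.} By \eqref{sm},
\begin{equation}\label{G}
\int_I\|G\|^2\,dt\le C(M^2+|I|)\quad\text{for every interval }I\subset[t_0,t_1].
\end{equation}
We apply \eqref{coer} with $w=1$ to $\nabla p=\Delta u+G-f(u)$ and estimate $\|p\|_{L^1}$ by \eqref{necas} with $s=m$. This gives $\nu X\le C(1+\int e(u)+\|G\|^m)$. Hence, by \eqref{en},
$$
X'+c\nu X\le C(1+\|G\|^m).
$$
By \eqref{G}, the integral of the right-hand side over an interval of length at most $1/\nu$ does not exceed $C(M^{2-m}+\nu^{m/2}M^2)=o(M^2)$. Therefore $X(t_1)=o(M^2)$ in both cases of \eqref{alt}. Consequently $\|p(t_1)\|_{L^{2,\lambda}}>M/3$ for large $n$, and there are balls such that
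$$
\int_{B_{\rho_n}(x_n)}p(t_1)^2\ge\tfrac19M^2\rho_n^\lambda,\qquad\rho_n\to0.
$$

{\it Step 2. Rescaling.} Let $\Omega_n:=\rho_n^{-1}(\Omega-x_n)$ and $T_n:=\nu(t_1-t_0)$. For $(t,x)\in[-T_n,0]\times\Omega_n$ define
$$
p_n:=\frac{\rho_n^\sigma}Mp,\qquad u_n:=\frac{\rho_n^{\sigma-1}}{M^{m-1}}u,\qquad
f_n:=\frac{\rho_n^{\sigma+1}}Mf(u),\qquad G_n:=\frac{\rho_n^{\sigma+1}}MG,
$$
where the right-hand sides are taken at $(t_1+t/\nu,x_n+\rho_nx)$. Then
\begin{gather}
-\nu\Delta u_n+\nabla p_n+f_n=G_n,\qquad\Dt p_n+\divv(Du_n)=0,\label{resc}\\
\|p_n(t)\|_{L^{2,\lambda}}\le1,\qquad\int_{B_1}p_n(0)^2\ge\tfrac19,\label{norm}\\
f_n\cdot Du_n\ge c|u_n|^{m'}-o(1),\qquad|f_n|^m\le C|u_n|^{m'}+o(1).\label{fn}
\end{gather}
We extend these functions by zero to $(-\infty,0]\times\R^3$. By \eqref{G}, $G_n\to0$ in $L^2((-T,0)\times\R^3)$ for each $T$. The second equation of \eqref{resc} now holds in the whole space, except for a jump of $p_n$ at $t=-T_n$. By \eqref{alt}, either $T_n\to\infty$ or this jump tends to zero in $L^2_{loc}(\R^3)$. So on a fixed interval $[-T,0]$ it contributes only $o(1)$ to the relations below.

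Multiplying the first equation by $\zeta Du_n$, we get for almost all $t>-T_n$
\begin{multline}\label{loc}
\int\zeta\Big(\tfrac12\Dt p_n^2+\nu D\nabla u_n:\nabla u_n+(f_n-G_n)\cdot Du_n\Big)\\
=\int\Big(p_nDu_n-\tfrac\nu2\nabla(Du_n\cdot u_n)\Big)\cdot\nabla\zeta.
\end{multline}
Take $\zeta=\chi^4$, where $\chi\in C_0^\infty(\R^3)$ and $0\le\chi\le1$, and put $e_n:=\nu|\nabla u_n|^2+|u_n|^{m'}$. The Young inequality gives, uniformly for $-T\le s<t\le0$,
\begin{equation}\label{loc2}
\int\chi^4p_n(t)^2+c\int_s^t\!\!\int\chi^4e_n\le\int\chi^4p_n(s)^2+C_\chi\int_s^t\!\!\int_{\supp\chi}|p_n|^m+o(1).
\end{equation}
In particular, $e_n$ is bounded in $L^1$ on every cylinder $(-T,0)\times B_R$.

{\it Step 3. Passage to the limit.} The domains $\Omega_n$ converge locally to $\Omega_*$, which is $\R^3$ or a half-space. On every cylinder, $p_n\rightharpoonup p_*$ in $L^2$, $u_n\rightharpoonup u_*$ in $L^{m'}$ and $f_n\rightharpoonup f_*$ in $L^m$. The limits vanish outside $\Omega_*$, we have $\|p_*(t)\|_{L^{2,\lambda}}\le1$, and
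$$
\nabla p_*=-f_*\ \text{ in }(-\infty,0)\times\Omega_*,\qquad
\Dt p_*+\divv(Du_*)=0\ \text{ in }(-\infty,0)\times\R^3.
$$
For $\chi\in C_0^\infty(\R^3)$ we have in $\Omega_n$
\begin{equation}\label{cut}
\nabla(\chi p_n)=\divv(\nu\chi\nabla u_n)+\big[\chi(G_n-f_n)+p_n\nabla\chi-\nu(\nabla\chi\cdot\nabla)u_n\big].
\end{equation}
If $\supp\chi\subset\Omega_*$, this holds in $\R^3$ for large $n$. Lemma \ref{L.pr}, applied in a fixed ball containing $\supp\chi$, then gives
\begin{equation}\label{split}
\chi p_n=q_n+P_n,\quad\|q_n\|_{L^2(-T,0;L^2)}\le C\nu^{1/2},\quad\|P_n\|_{L^m(-T,0;W^{1,m})}\le C,
\end{equation}
with $C=C(\chi,T)$. Let $J_\rho$ be a standard mollifier in $x$. By \eqref{split}, the $L^m$-norm of $(1-J_\rho)(\chi p_n)$ is at most $C\rho+o(1)$ for small $\rho$. For fixed $\rho$, the functions $J_\rho(\chi p_n)$ are bounded in $L^\infty\cap BV$ of the cylinder, by the second equation of \eqref{resc}. Thus $p_n\to p_*$ in $L^m$ locally in $\Omega_*$. Because of the $L^2$ bound, the convergence holds in $L^m$ on every cylinder, and we may assume that it holds almost everywhere.

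{\it Step 4. Removal of concentrations.} We claim that
\begin{equation}\label{claim}
Du_*\cdot\nabla p_*\le-c(|u_*|^{m'}+|\nabla p_*|^m)\quad\text{in }(-\infty,0)\times\Omega_*.
\end{equation}
Fix a smooth $\phi\ge0$ with compact support in $(-T,0)\times\Sigma$, where $\Sigma\subset\Omega_*$ is compact. Let $\chi\in C_0^\infty(\Omega_*)$ be nonnegative and equal to one in the $\rho_0$-neighbourhood of $\Sigma$, $\rho_0\le1$. In this step $C$ may depend on $\phi$, $\chi$ and $T$. With $s_n:=\max\{-T,-T_n\}$, put
$$
d_n:=\chi\Big(p_n(s_n)^2+\int_{-T}^0|u_n|^{m'}dt\Big),\qquad H_n:=1+\frac1{|x|}*d_n,\qquad b_n:=\frac{|\nabla H_n|}{H_n}.
$$
The functions $d_n$ are bounded in $L^1$, so the $H_n$ are bounded in $W^{1,1}_{loc}$, and we may assume that $H_n\to H<\infty$ almost everywhere. Testing $-\Delta H_n\ge0$ with $\psi^2/H_n$ (after mollifying $H_n$) gives the first of the inequalities
\begin{equation}\label{hardy}
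\|b_n\psi\|_{L^2}\le2\|\nabla\psi\|_{L^2},\qquad\|b_n\psi\|_{L^m}\le C\|\nabla\psi\|_{L^m}.
\end{equation}
It implies $\int_{B_\rho}b_n^2\le C\rho$ for all balls, so the second one follows from Lemma \ref{L.fp}.

For $\delta\in(0,1)$ let $\theta_n:=H_n^{-\delta}$ and $\theta:=H^{-\delta}$. Then $\theta_n\le1$ and $|\nabla\theta_n|\le\delta b_n$. By \eqref{hardy}, $\phi\theta_nDu_n\in H_0^1\cap L^{m'}$ for almost all $t$, so we may take $\zeta=\phi\theta_n$ in \eqref{loc}. After integration in time, the terms containing $\nabla\theta_n$ are bounded by
\begin{multline}\label{err}
C\delta\iint\phi\, b_n|u_n|\big(|q_n|+\nu|\nabla u_n|+|P_n|\big)\\
\le C\delta\Big(\|\nabla(\chi u_n)\|_{L^2}\big(\|q_n\|_{L^2}+\nu\|\chi\nabla u_n\|_{L^2}\big)+\|\chi u_n\|_{L^{m'}}\|\nabla P_n\|_{L^m}\Big)\le C\delta.
\end{multline}
Here the norms are taken in space and time, we have used $\|\nabla(\chi u_n)\|_{L^2}\le C\nu^{-1/2}$, and $C$ is independent of $n$ and $\delta$.

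We next check that, for fixed $\delta$, the functions $\theta_np_n^2$ are equi-integrable on $(-T,0)\times\Sigma$. Their integral over the part where $H_n>\Lambda$ is at most $C\Lambda^{-\delta}$. Let $x\in\Sigma$ and $H_n(x)\le\Lambda$. Then $\int_{B_\rho(x)}d_n\le\Lambda\rho$. For $\rho\le\rho_0$ and $t\ge s_n$, the second equation of \eqref{resc} and the H\"older inequality give
$$
|J_\rho p_n(t,x)|\le|J_\rho p_n(s_n,x)|+\frac C{\rho^4}\int_{-T}^0\!\int_{B_\rho(x)}|u_n|\le C_\Lambda\rho^{-\sigma_1},\qquad\sigma_1:=1+\frac1{l+1}.
$$
Writing $p_n=(1-J_\rho)(q_n+P_n)+J_\rho p_n$, we obtain at almost all such points
$$
|p_n|\le C\Max q_n+C\rho\Max|\nabla P_n|+C_\Lambda\rho^{-\sigma_1}.
$$
The choice $\rho=\rho_0(1+\Max|\nabla P_n|)^{-1/(1+\sigma_1)}$ yields
$$
p_n^2\le C(\Max q_n)^2+C_\Lambda(1+\Max|\nabla P_n|)^{2\sigma_1/(1+\sigma_1)}.
$$
The first term tends to zero in $L^1$. Since $\sigma_1<\sigma$, the last exponent is less than $m$, so the second term is bounded in some $L^s$ with $s>1$. As $\Lambda$ is arbitrary, equi-integrability follows. By the Vitali theorem, $\theta_np_n^2\to\theta p_*^2$ in $L^1((-T,0)\times\Sigma)$.

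We can now pass to the limit in \eqref{loc}. We discard the nonnegative viscous term and note that the terms with $G_n$ and with $\nu\nabla\phi$ tend to zero. By \eqref{fn}, \eqref{err} and weak lower semicontinuity,
$$
c\iint\phi\theta\big(|u_*|^{m'}+|f_*|^m\big)\le\iint\theta\Big(\tfrac12p_*^2\Dt\phi+p_*Du_*\cdot\nabla\phi\Big)+C\delta,
$$
where $c$ is independent of $\phi$. As $\delta\to0$ we have $\theta\to1$ almost everywhere, and by \eqref{chain} the right-hand side tends to $-\iint\phi\,Du_*\cdot\nabla p_*$. This proves \eqref{claim}.

{\it Step 5. The contradiction.} If $\Omega_*$ is a half-space, we add to the scalar $p_*$ and to the vector field $Du_*$ their mirror images in $\partial\Omega_*$. The continuity equation and \eqref{claim} are preserved, and the even extension of $p_*$ has its gradient in $L^m_{loc}$. So Lemma \ref{L.liou} applies in both cases and shows that $p_*=0$. Thus $p_n\to0$ in $L^m$ on every cylinder.

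Let $\chi\in C_0^\infty(B_2)$ be equal to one on $B_1$. By \eqref{loc2} with $t=0$ and \eqref{norm}, $\int\chi^4p_n(s)^2\ge\frac19-o(1)$ for $s\in[-T,0]$. We apply \eqref{coer} in $\Omega_n$ to $\chi^2p_n$, using \eqref{cut} with $\chi^2$ in place of $\chi$, and then \eqref{loc2} with a cut-off function equal to one on $B_2$. This gives
$$
\frac T9-o(1)\le\int_{-T}^0\!\int\chi^4p_n^2\le C\int_{-T}^0\!\int_{B_2}e_n+o(1)\le C'+o(1),
$$
where $C$ and $C'$ do not depend on $T$. This is impossible for $T>9C'$.
\end{proof}

We arrive at the main result of the section.

\begin{theorem}\label{Th.dis}
Let $f$ satisfy \eqref{phi} with any $l>2$, and let $D$ and $\CC$ be arbitrary. There are constants $C$ and $R_0$ such that every solution with $\xi_0\in\EE_\lambda$ satisfies
\begin{align*}
\|\xi(t)\|_{\EE_\lambda}&\le C(1+\|\xi_0\|_{\EE_\lambda})&&\text{for all }t\ge0,\\
\|\xi(t)\|_{\EE_\lambda}&\le R_0&&\text{for }t\ge C(1+\|\xi_0\|_{\EE_\lambda})^{2l/(2l+1)}.
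\end{align*}
\end{theorem}

\begin{proof}
By Corollary \ref{C.prop}, the function $N(t):=\|\xi(t)\|_{\EE_\lambda}$ is continuous, and $N\le N_0:=C(1+N(0))$ on $[0,1]$, where we may take $C\ge1$. Let $M:=n_0N_0$. If $t_1$ were the first time with $N(t_1)=M$, Proposition \ref{P.half} with $t_0=1$ would give $N(t_1)\le M/2$. Hence $N\le M$ for all times.

By the first case of \eqref{alt}, a bound $N\le M_j:=2^{-j}M$ on $[s,\infty)$ implies $N\le M_{j+1}$ on $[s+1+n_0M_j^{2-m},\infty)$, as long as $M_j\ge n_0$. The sum of these delays is at most $CM^{2-m}$, and $2-m=2l/(2l+1)$. So we may take $R_0=n_0$.
\end{proof}

\begin{remark}
Since $\EE_\mu\subset\EE_\lambda$ for $\mu\ge\lambda$, Theorems \ref{Th.no} and \ref{Th.dis} give the equivalence stated in the introduction. The exponent in the entering time is optimal too. Indeed, let $p_0=R\pi$, where $\pi\in C_0^\infty(\Omega)\cap\bar L^2(\Omega)$ is fixed, $\|\pi\|=1$ and $R\ge1$. Then \eqref{low} shows that $\|p(t)\|\ge R/2$ for $t\le cR^{2l/(2l+1)}$.
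\end{remark}

\section{Asymptotic regularity}\label{s4}

From now on $g$ is independent of time and $S(t)$ denotes the solution semigroup. We consider solutions for which
\begin{equation}\label{R}
\|p(t)\|_{L^{2,\lambda}}+\|G(t)\|\le R,\qquad t\ge0.
\end{equation}
Here and below, estimates involving $G$ or $\nabla u$ are meant for almost all $t$, and decay rates may depend on $R$. By Theorem \ref{Th.dis} and \eqref{dt}, every solution with $\xi_0\in\EE_\lambda$ satisfies \eqref{R} with a universal $R$ after a time shift depending only on $\|\xi_0\|_{\EE_\lambda}$.

By \eqref{cac} and \eqref{R}, $\int_{B_\rho}e(u)\le C_R\rho^\lambda$ for all balls. Lemma \ref{L.fp} with $b=|u|^l$, $s=2$ and $r=2\sigma$ gives
\begin{equation}\label{form}
\int|u|^{2l}|\psi|^2\le C_R\|\nabla\psi\|^2,\qquad\psi\in H^1(\R^3).
\end{equation}
Consequently, any two functions $u_1,u_2\in H^1_0(\Omega)$ with this property satisfy
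\begin{equation}\label{flip}
\|f(u_1)-f(u_2)\|_{H^{-1}}\le C_R\|\nabla(u_1-u_2)\|.
\end{equation}
The next proposition defines the number $l_*$ in condition (B). Its proof is a weighted form of Widman's hole-filling argument \cite{W}.

\begin{proposition}\label{P.hole}
There is $\mu_*=\mu_*(\Omega,D,\CC,\beta)\in(0,\frac13]$ such that, if $l<l_*:=2/(1-\mu_*)$ and \eqref{R} holds, then
$$
\int_{B_\rho(x_0)}e(u(t))\le C_R\big(\rho^\lambda e^{-\alpha t}+\rho^{\mu_*}\big),\qquad x_0\in\R^3,\ \rho\le1.
$$
\end{proposition}

\begin{proof}
Note that $l<l_*$ means $\lambda<\mu_*$ and implies $l<3$. By $c_1$, $C_1$ we denote constants which depend only on $\Omega,D,\CC,\beta$ and are uniform for $2<l\le3$. Let $d:=\rho+|x-x_0|$ and $w:=d^{-\mu}$, where $0<\mu\le\frac13$. For $1\le s\le2$ we have $\divv((x-x_0)wd^{-s})\ge\frac23wd^{-s}$. Integration by parts gives the Hardy inequality $\int wd^{-s}|\psi|^s\le C_1\int w|\nabla\psi|^s$ for compactly supported $\psi$.

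Split $p=q+P$ by Lemma \ref{L.pr}, with $F_1=\nabla u$ and $F_0=G-f(u)$. The H\"older inequality gives $\int w|G|^m\le C_R$. Since $|\nabla w|\le\mu w/d$,
\begin{multline*}
\int|\nabla w||u|(|p|+|\nabla u|)\le C_1\mu\int w\Big(\frac{|u|^2}{d^2}+q^2+\frac{|P|^m}{d^m}+e(u)\Big)\\
\le C_1\mu\int we(u)+C_R.
\end{multline*}
We multiply the first equation of \eqref{tr} by $wDu$ and fix $\mu=\mu_*$ so small that these terms are absorbed. The result is
$$
c_1\int we(u)\le\int wp\divv(Du)+C_R=-\frac12\frac d{dt}\int wp^2+C_R.
$$
The first inequality shows that $\int we(u)\le C\int wp^2+C_R$. Conversely, $\int wp^2\le C_R(1+\int we(u))$ by \eqref{coer}. The Gronwall inequality and summation over dyadic annuli now give
$$
\int we(u(t))\le Ce^{-\alpha t}\int wp(0)^2+C_R\le C_R\big(\rho^{\lambda-\mu_*}e^{-\alpha t}+1\big).
$$
It remains to observe that $w\ge(2\rho)^{-\mu_*}$ on $B_\rho(x_0)$.
\end{proof}

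As in \cite{KZ12,KZ}, we treat the tangential directions first. Let $\Phi_h$, $|h|\le1$, be one of the finitely many tangential flows defined before Lemma \ref{L.an}, and put $\bar u:=u\circ\Phi_h-u$ and $\bar p:=p\circ\Phi_h-p$.

\begin{proposition}\label{P.tan}
Let \eqref{R} and one of the conditions {\rm(A)}, {\rm(B)} hold. Then
$$
\|\bar u(t)\|_{H^1}+\|\bar p(t)\|\le C_R\big(\|\bar p(0)\|e^{-\alpha t}+|h|\big).
$$
\end{proposition}

\begin{proof}
The map $\Phi_h$ is a diffeomorphism of $\bar\Omega$ which differs from the identity by $O(h)$ in $C^2$. Hence $\bar u\in H_0^1$, and $\|G\circ\Phi_h-G\|_{H^{-1}}\le C|h|\|G\|$ by duality. Changing variables in the weak form of \eqref{tr}, we find
\begin{gather}
-\Delta\bar u+\nabla\bar p+\bar f=G_h,\qquad\Dt\bar p+\divv(D\bar u)=r_h,\label{dif}\\
\|G_h\|_{H^{-1}}+\|r_h\|+\|\bar u\|+|\langle\bar p\rangle|\le C|h|\big(\|\nabla u\|+\|p\|+\|G\|\big)\le C_R|h|,\notag
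\end{gather}
where $\bar f:=f(u\circ\Phi_h)-f(u)$. Multiplying the first equation by $\CC\bar u$ and using \eqref{f}, we get the first of the estimates
\begin{equation}\label{equiv}
\|\nabla\bar u\|\le C_R(\|\bar p\|+|h|),\qquad\|\bar p\|\le C_R(\|\nabla\bar u\|+|h|).
\end{equation}
The second one follows from \eqref{necas} and \eqref{flip}. In particular,
\begin{equation}\label{grow}
\|\Dt\bar p\|\le C_R(\|\bar p\|+|h|),
\end{equation}
which proves the assertion on bounded time intervals.

We claim that there is $T_R$ such that
\begin{equation}\label{key}
(\bar f,D\bar u)\ge-\tfrac12(D\nabla\bar u,\nabla\bar u)-C_R\|\bar u\|^2,\qquad t\ge T_R.
\end{equation}
In case (A) this is clear, since $Df'$ is bounded below. In case (B), take a partition of unity $\sum\chi_j^2=1$ subordinate to balls of radius $\rho_0$ with bounded overlap. We apply Lemma \ref{L.fp} to $\chi_j\psi$ and to the restriction of $|u|^l$ to the $j$-th ball. By Proposition \ref{P.hole},
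$$
\int|u|^{2l}|\psi|^2\le C_R\big(e^{-\alpha t}+\rho_0^{\mu_*-\lambda}\big)^{1/\sigma}\big(\|\nabla\psi\|^2+\rho_0^{-2}\|\psi\|^2\big).
$$
The same holds for $u\circ\Phi_h$. Taking $\rho_0$ small and $t$ large, we obtain \eqref{key}.

Finally, we multiply the equations \eqref{dif} by $D\bar u$ and $\bar p$ and use \eqref{key}:
$$
\frac d{dt}\|\bar p\|^2+c\|\nabla\bar u\|^2\le C_R|h|\big(|h|+\|\bar p\|\big),\qquad t\ge T_R.
$$
By \eqref{equiv}, $\frac d{dt}\|\bar p\|^2+2\alpha\|\bar p\|^2\le C_Rh^2$, and the proposition follows.
\end{proof}

The normal direction is handled by a linear result of Kalantarov and Zelik \cite[Corollaries A.2 and A.5]{KZ}. If
$$
-\Delta v+\nabla q=G_0(t),\quad\Dt q+\divv(Dv)=0,\quad v\big|_{\partial\Omega}=0,\quad\langle q\rangle=0,
$$
then for $j=0,1$
\begin{equation}\label{lin}
\|q(t)\|_{H^j}\le Ce^{-\alpha t}\|q(0)\|_{H^j}+C\int_0^te^{-\alpha(t-s)}\|G_0(s)\|_{H^{j-1}}\,ds.
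\end{equation}
In addition, $\|v\|_{H^{j+1}}\le C(\|q\|_{H^j}+\|G_0\|_{H^{j-1}})$ by elliptic regularity.

\begin{theorem}\label{Th.reg}
Let {\rm(A)} or {\rm(B)} hold. Then there is a ball $\mathbb B^1$ of $E^1$ such that
\begin{equation}\label{attr1}
\dist_E(S(t)B,\mathbb B^1)\le Q(\|B\|_{\EE_\lambda})e^{-\alpha t}
\end{equation}
for every bounded $B\subset\EE_\lambda$, where $\dist_E$ is the Hausdorff semidistance. Moreover,
\begin{equation}\label{dis1}
\|S(t)\xi_0\|_{E^1}\le Q(\|\xi_0\|_{E^1})e^{-\alpha t}+C,\qquad\xi_0\in E^1.
\end{equation}
\end{theorem}

\begin{proof}
To prove \eqref{attr1} we may assume \eqref{R} with a universal $R$. By Proposition \ref{P.tan} and Lemma \ref{L.an}, $u(t)=u_1+u_2$, where $|u_1|\le k$ for a universal constant $k$ and $\|u_2\|_{H^1}\le Ce^{-\alpha t}$. On the set $\{|u|>2k\}$ we have $|u|\le2|u_2|$, and so $|f(u)|\le C(1+|u|^{2l})|u_2|$ there. Thus \eqref{form} gives
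$$
\|f(u)1_{\{|u|>2k\}}\|_{H^{-1}}\le Ce^{-\alpha t}.
$$
Let $(v,q)$ solve the linear problem with $q(0)=0$ and $G_0=G-f(u)1_{\{|u|\le2k\}}$. By \eqref{lin} with $j=1$, it is bounded in $E^1$ by a universal constant. By \eqref{lin} with $j=0$, the difference $(u-v,p-q)$ decays exponentially in $H^1_0\times\bar L^2$. This proves \eqref{attr1} for almost all $t$, and by continuity for all $t$.

Now let $\xi_0\in E^1\subset\EE_\lambda$. By Theorem \ref{Th.dis} and \eqref{dt}, condition \eqref{R} holds from $t=0$ with $R=Q(\|\xi_0\|_{E^1})$. Also $\|\bar p(0)\|\le C|h|\|p_0\|_{H^1}$. Proposition \ref{P.tan} and Lemma \ref{L.an} with $\eb=0$ bound $\|u(t)\|_{L^\infty}$, and then \eqref{lin} gives $\|\xi(t)\|_{E^1}\le Q(\|\xi_0\|_{E^1})$ for all $t$. We repeat the argument from the moment when \eqref{R} holds with the universal $R$. After a time depending only on $\|\xi_0\|_{E^1}$ we get $\|\bar u\|_{H^1}\le C|h|$, and hence $\|u\|_{L^\infty}\le C$, with universal constants. One more application of \eqref{lin} proves \eqref{dis1}.
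\end{proof}

\section{Attractors}\label{s5}

In view of Theorem \ref{Th.no}, boundedness has to be measured in $\EE_\lambda$. Attraction is measured in $E$, as in the two-space theory of Babin and Vishik \cite{BV}.

\begin{definition}
A global $(\EE_\lambda,E)$-attractor is a set $\mathcal A$ which is bounded in $\EE_\lambda$, is compact in $E$, satisfies $S(t)\mathcal A=\mathcal A$ for $t\ge0$, and is such that $\dist_E(S(t)B,\mathcal A)\to0$ as $t\to\infty$ for every bounded $B\subset\EE_\lambda$.
\end{definition}

\begin{theorem}\label{Th.attr}
For every $l>2$ and all $D$ and $\CC$, problem \eqref{bf} has a global $(\EE_\lambda,E)$-attractor. It is given by $\mathcal A=\mathcal K|_{t=0}$, where $\mathcal K$ is the set of all solutions which are defined for $t\in\R$ and bounded in $\EE_\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{Th.dis}, the elements of $\mathcal K$ stay in the closed $R_0$-ball $\mathbb B$ of $\EE_\lambda$. The set $\mathcal K|_{t=0}$ is clearly invariant. Both compactness and attraction follow from this statement: if $\xi_n:[-t_n,\infty)\to\mathbb B$ are solutions and $t_n\to\infty$, then a subsequence of $\xi_n(0)$ converges in $E$ to a point of $\mathcal K|_{t=0}$. We prove it by Ball's energy method \cite{B}.

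By \eqref{sm} and \eqref{dt}, the quantities $\int e(u_n)$ and $\|\Dt\xi_n\|_E$ are uniformly bounded for $t\ge1-t_n$. Along a subsequence, $u_n\to u$ in $C_{loc}(\R,L^2)$, and for every $t$ we have $u_n(t)\rightharpoonup u(t)$ in $H^1_0$ and $p_n(t)\rightharpoonup p(t)$ in $L^2$. The limit belongs to $\mathcal K$. We may also assume that the limits
$$
a_k:=\lim_{n\to\infty}\|p_n(k)-p(k)\|^2,\qquad b_k:=\lim_{n\to\infty}\int_{k-1}^k\|\nabla(u_n-u)\|^2\,dt
$$
exist for all $k\in\mathbb Z$. We integrate \eqref{id} over $[k-1,k]$ for $\xi_n$ and for $\xi$, subtract, and apply the Fatou lemma to $f(u_n)\cdot Du_n$. This gives $a_k+cb_k\le a_{k-1}$.

Next, we integrate the difference of the momentum equations over $[k-1,k]$. By \eqref{necas} and \eqref{flip},
$$
\Big\|\int_{k-1}^k(p_n-p)\,dt\Big\|\le C\int_{k-1}^k\|\nabla(u_n-u)\|\,dt+o(1).
$$
Since $\|\Dt(p_n-p)\|\le C\|\nabla(u_n-u)\|$, it follows that $a_k\le Cb_k$. Therefore $(1+c)a_k\le a_{k-1}$ for all $k\in\mathbb Z$, with a new $c>0$. The sequence $a_k$ is bounded, so it vanishes, and $\xi_n(0)\to\xi(0)$ in $E$.
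\end{proof}

\begin{definition}
An exponential $(\EE_\lambda,E)$-attractor is a set $\mathcal M$ which is bounded in $\EE_\lambda$, is compact and of finite box-counting dimension in $E$, satisfies $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$, and is such that $\dist_E(S(t)B,\mathcal M)\le Q(\|B\|_{\EE_\lambda})e^{-\alpha t}$ for every bounded $B\subset\EE_\lambda$.
\end{definition}

\begin{theorem}\label{Th.exp}
Let {\rm(A)} or {\rm(B)} hold. Then \eqref{bf} has an exponential $(\EE_\lambda,E)$-attractor $\mathcal M$ which is bounded in $E^1$. In particular, $\mathcal A\subset\mathcal M$ is bounded in $E^1$ and has finite dimension.
\end{theorem}

\begin{proof}
Once Theorem \ref{Th.reg} is available, the construction of \cite[Theorem 4.4]{KZ} applies, and we recall it. Take $\mathbb B^1$ closed and so large that, by \eqref{dis1}, $S(T)\mathbb B^1\subset\mathbb B^1$ for all large $T$. Solutions starting in $\mathbb B^1$ have uniformly bounded velocities. So the difference of two of them solves
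$$
\Dt v-\Delta v+\nabla q=G_0,\qquad\Dt q+\divv(Dv)=0,\qquad v\big|_{\partial\Omega}=0,
$$
where $\|G_0(t)\|\le Ce^{Kt}\|\xi_1(0)-\xi_2(0)\|_E$ by \eqref{lip}. By \cite[Lemmas 4.6 and 4.7]{KZ}, the homogeneous linear system is exponentially stable in $E$, and the solution with zero initial data and such a force is bounded at time $T$ in $H^1\times H^1$ by $C_T\|\xi_1(0)-\xi_2(0)\|_E$. Thus, for large $T$ and $\xi_1,\xi_2\in\mathbb B^1$, we have $S(T)\xi_1-S(T)\xi_2=\hat\xi+\tilde\xi$ with
$$
\|\hat\xi\|_E\le\tfrac14\|\xi_1-\xi_2\|_E,\qquad\|\tilde\xi\|_{H^1\times H^1}\le C_T\|\xi_1-\xi_2\|_E.
$$
Since $H^1$ is compactly embedded in $L^2$, a map of $\mathbb B^1$ into itself with this splitting has a discrete exponential attractor $\mathcal M_d\subset\mathbb B^1$, see \cite{EMZ} and \cite[Lemma 4.5]{KZ}.

Put $\mathcal M:=\bigcup_{0\le t\le T}S(t)\mathcal M_d$. By \eqref{lip} and \eqref{dt}, the map $(t,\xi)\mapsto S(t)\xi$ is Lipschitz on $[0,T]\times\mathbb B^1$ in the metric of $E$. Hence $\mathcal M$ is compact, finite-dimensional and semi-invariant, and it attracts $\mathbb B^1$ exponentially. It is bounded in $E^1$ by \eqref{dis1}. Finally, \eqref{attr1} and \eqref{lip} give
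$$
\dist_E(S(t)B,\mathcal M)\le Ce^{K\eb t}Q(\|B\|_{\EE_\lambda})e^{-\alpha(1-\eb)t}+Ce^{-\alpha\eb t},
$$
and we fix a small $\eb>0$. This last step is the transitivity argument of \cite{FGMZ}.
\end{proof}

\section{Generalizations and concluding remarks}\label{s6}

The counterexample of Theorem \ref{Th.no} relies on concentration of $p_0^2$. Under condition (A), nothing else can prevent attraction in $E$.

\begin{proposition}
Let {\rm(A)} hold, and let $B\subset E$ be a bounded set such that the functions $p_0^2$, $(u_0,p_0)\in B$, are equi-integrable. Then $\dist_E(S(t)B,\mathcal A)\to0$. In particular, $\mathcal A$ attracts every compact subset of $E$, and so every trajectory.
\end{proposition}

\begin{proof}
The function $f_0(u):=Lu(1+Du\cdot u)^{-1/2}$ is bounded and globally Lipschitz. The matrix $Df_0'$ is the Hessian of $L(1+Du\cdot u)^{1/2}$, so it is positive definite. By (A), we can fix $L$ such that $D(f+f_0)$ is monotone on $\R^3$.

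Let $\eb>0$ and $(u_0,p_0)\in B$. Truncating $p_0$ and subtracting the mean, we find $\tilde p_0\in\bar L^2$ with $\|p_0-\tilde p_0\|\le\eb$ and $\|\tilde p_0\|_{L^\infty}\le C(\eb,B)$. Let $\tilde\xi$ solve \eqref{bf} with nonlinearity $f+f_0$, force $g+f_0(u(t))$ and initial data $(u_0,\tilde p_0)$. It exists by the argument of Proposition \ref{P.basic}. The solution $\xi$ satisfies the same system, so monotonicity gives $\|\xi(t)-\tilde\xi(t)\|_E\le C\eb$ for all $t\ge0$.

On the other hand, $\tilde\xi$ solves \eqref{bf} with the original $f$ and the uniformly bounded force $g+f_0(u)-f_0(\tilde u)$. By Theorem \ref{Th.dis}, for $t\ge T(\eb,B)$ it lies in a ball $\mathbb B'$ of $\EE_\lambda$ which depends neither on $\eb$ nor on $B$. By \eqref{lip},
$$
\limsup_{t\to\infty}\dist_E(S(t)B,\mathcal A)\le Ce^{K\tau}\eb+\dist_E(S(\tau)\mathbb B',\mathcal A)
$$
for every $\tau>0$. We let $\eb\to0$ and then $\tau\to\infty$.
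\end{proof}

\begin{remark}\label{Rem.A}
Let us make condition (A) explicit. With $z=\CC u\cdot u$,
$$
Df'(u)\eta\cdot\eta=\varphi(z)D\eta\cdot\eta+2\varphi'(z)(\CC u\cdot\eta)(Du\cdot\eta).
$$
If $\CC$ is a multiple of $D$, this is at least $(\varphi(z)-2C)D\eta\cdot\eta$ by \eqref{phi}, so (A) holds for every $l$. In general, let $\kappa$ be the ratio of the largest and the smallest eigenvalues of $D^{-1}\CC$. The Kantorovich inequality gives
$$
2(\CC u\cdot\eta)(Du\cdot\eta)\ge\Big(1-\frac{\kappa+1}{2\sqrt\kappa}\Big)z\,D\eta\cdot\eta.
$$
For the usual Forchheimer law we have $z\varphi'(z)/\varphi(z)\to l$ as $z\to\infty$. Hence (A) holds for it whenever $l(\sqrt\kappa-1)^2<2\sqrt\kappa$.
\end{remark}

\begin{remark}
Conditions (A) and (B) enter Theorems \ref{Th.reg} and \ref{Th.exp} only through \eqref{key}. Without them, \eqref{equiv} and \eqref{grow} still hold, and the proof of Theorem \ref{Th.reg} shows that solutions starting in $E^1$ remain in $E^1$ for all times. We have not been able to make this bound uniform in time. For a strongly anisotropic medium and large $l$, the regularity and the dimension of the attractor of Theorem \ref{Th.attr} therefore remain open. We have also not considered the convective term treated in \cite[\S5]{KZ}.
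\end{remark}

\appendix
\section{Auxiliary inequalities}\label{sA}

We use the Ne\v cas inequality (see, e.g., \cite[Chapter II]{So})
\begin{equation}\label{necas}
\|p-\langle p\rangle\|_{L^s(\Omega)}\le C\|\nabla p\|_{W^{-1,s}(\Omega)},\qquad1<s<\infty.
\end{equation}
The weights $w=(\eb+|x-x_0|)^{-\mu}$, where $\eb>0$, $x_0\in\R^3$ and $0\le\mu\le1$, have uniformly bounded Muckenhoupt $A_1$ constants. Hence $\Max$ and Calder\'on--Zygmund operators are bounded in $L^s(w\,dx)$, uniformly in these weights and locally uniformly in $s\in(1,\infty)$, see \cite[Chapter V]{St}. The first lemma combines the Sobolev integral representation with Hedberg's pointwise argument \cite{H}.

\begin{lemma}\label{L.pr}
Let $\pi\in L^2(\Omega)$ and $\nabla\pi=\divv F_1+F_0$ in $\Omega$, where $F_1\in L^2(\Omega)$ and $F_0\in L^m(\Omega)$. Then $\pi=q+P$ in $\Omega$, where $q$ and $P$ are functions on $\R^3$ which are supported in a fixed ball and depend linearly on $(\pi,F_0,F_1)$. For all the above weights,
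\begin{gather}
\int wq^2\le C\int w|F_1|^2,\quad\int w(|P|^m+|\nabla P|^m)\le C\int w|F_0|^m+C\|\pi\|_{L^1}^m,\label{qP}\\
\int w\pi^2\le C\int w|F_1|^2+C\|\pi\|_{L^{2,\lambda}}^{2-m}\Big(\int w|F_0|^m+\|\pi\|_{L^1}^m\Big).\label{coer}
\end{gather}
The constant depends only on $\Omega$ and on an upper bound for $l$. For $w=1$, inequality \eqref{coer} holds with the same constant in every domain $\rho^{-1}(\Omega-x_0)$ with $\rho\le1$.
\end{lemma}

\begin{proof}
Choose finitely many $\zeta_i\in C_0^\infty(\R^3)$ with $\sum\zeta_i=1$ on $\Omega$, and closed finite cones $\Gamma_i$ with vertex $0$ such that $x-\Gamma_i\subset\Omega$ for $x\in\Omega\cap\supp\zeta_i$. Let
$$
K_i(y):=\chi(|y|)a_i(y/|y|)\,y/|y|^3
$$
be supported in $\Gamma_i$, where $\chi$ is a cut-off function equal to one near zero and $a_i$ is smooth with integral one over the sphere. Then $\divv K_i=\delta_0-\omega_i$ with $\omega_i\in C_0^\infty$. So $\pi=\omega_i*\pi+K_i*\nabla\pi$ on $\Omega\cap\supp\zeta_i$, where the second convolution includes the dot product. We extend the data by zero and put
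$$
q:=\sum\zeta_i\,(K_i*\divv F_1),\qquad P:=\sum\zeta_i\,(\omega_i*\pi+K_i*F_0).
$$
Convolution with $\nabla K_i$ is a Calder\'on--Zygmund operator, and $|K_i*F_0|\le C\Max|F_0|$. This gives \eqref{qP}.

Let $Y:=\Max(|P|+|\nabla P|)$ and $x\in\Omega$. For $\rho\le1$ we compare $P(x)$ with its mean over $B_\rho(x)\cap\Omega$, a set of measure at least $c\rho^3$, and get
$$
|P(x)|\le C\big(\rho Y(x)+\|\pi\|_{L^{2,\lambda}}\rho^{-\sigma}+\Max q(x)\big).
$$
For $\rho>1$ this is trivial. Minimizing in $\rho$, we find that $\pi^2\le C(\Max q)^2+C\|\pi\|_{L^{2,\lambda}}^{2-m}Y^m$ almost everywhere in $\Omega$, and \eqref{coer} follows. Under the dilation all terms of \eqref{coer} scale in the same way, except that $\|\pi\|_{L^1}^m$ gains the factor $\rho^{4m-3}\le1$.
\end{proof}

The second lemma is the Fefferman--Phong inequality \cite{F} in the form given by Chiarenza and Frasca \cite{CF}.

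\begin{lemma}\label{L.fp}
Let $1<s<r\le3$, and let $\int_{B_\rho}|b|^r\le\eta^r\rho^{3-r}$ for all balls of $\R^3$. Then $\|b\psi\|_{L^s}\le C_{s,r}\,\eta\|\nabla\psi\|_{L^s}$ for all $\psi\in W^{1,s}(\R^3)$.
\end{lemma}

It remains to define the tangential flows. Cover $\bar\Omega$ by finitely many smooth charts with coordinates $y\in(-3,3)^3$. We require that in each chart $\Omega$ is either the whole cube or its part $y_3>0$, and that the smaller cubes $(-1,1)^3$ still cover $\bar\Omega$. Let $\zeta\in C_0^\infty((-3,3)^3)$ be equal to one on $[-2,2]^3$. The flows $\Phi_h$ are those of the vector fields $\zeta\partial_{y_1}$ and $\zeta\partial_{y_2}$, taken in all charts.

\begin{lemma}\label{L.an}
Let $u\in H_0^1(\Omega)$ and $0\le\eb\le1$. Suppose that $\|u\|_{H^1}\le A$ and $\|u\circ\Phi_h-u\|_{H^1}\le A(|h|+\eb)$ for all these flows and all $|h|\le1$. Then $u=u_1+u_2$, where $\|u_1\|_{L^\infty}\le CA$ and $\|u_2\|_{H^1(\R^3)}\le CA\eb$.
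\end{lemma}

\begin{proof}
Multiply $u$ by an element of a partition of unity subordinate to the smaller cubes, pass to the coordinates $y$, and extend by zero. The resulting function $v\in H^1(\R^3)$ satisfies the same bounds, up to a constant, for translations by $|h|\le\frac12$ in $y_1$ and $y_2$. Let $k=(k',k_3)$ be the Fourier variable. Averaging over $|h|\le1/(2N)$ and using the Plancherel theorem, we get
$$
\int_{|k'|\ge N}(1+|k|^2)|\hat v|^2\,dk\le CA^2(N^{-1}+\eb)^2,\qquad N\ge1.
$$
So the part of $v$ with frequencies $|k'|>1/\eb$ has $H^1$-norm at most $CA\eb$. Since $\int_{|k'|\le2N}(1+|k|^2)^{-1}dk\le CN$, the Cauchy--Schwarz inequality gives
$$
\int_{|k'|\le1}|\hat v|\,dk\le CA,\qquad\int_{N\le|k'|\le2N}|\hat v|\,dk\le CAN^{-1/2}\quad\text{for }1\le N\le1/\eb.
$$
Summing over dyadic $N$, we see that the remaining part of $v$ is bounded by $CA$ in $L^\infty$. We multiply both parts by $\zeta$, return to the original coordinates, and sum over the charts.
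\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A. Babin and M. Vishik, {\it Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.

\bibitem{B} J. Ball, Global attractors for damped semilinear wave equations, {\it Discrete Contin. Dyn. Syst.} {\bf10} (2004), 31--52.

\bibitem{BIV} M. Bonforte, R. Iagar and J. L. V\'azquez, Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation, {\it Adv. Math.} {\bf224} (2010), 2151--2215.

\bibitem{CF} F. Chiarenza and M. Frasca, A remark on a paper by C. Fefferman, {\it Proc. Amer. Math. Soc.} {\bf108} (1990), 407--409.

\bibitem{DM} R. DiPerna and A. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, {\it J. Amer. Math. Soc.} {\bf1} (1988), 59--95.

\bibitem{EMZ} M. Efendiev, A. Miranville and S. Zelik, Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$, {\it C. R. Acad. Sci. Paris S\'er. I} {\bf330} (2000), 713--718.

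\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik, Uniform exponential attractors for a singularly perturbed damped wave equation, {\it Discrete Contin. Dyn. Syst.} {\bf10} (2004), 211--238.

\bibitem{F} C. Fefferman, The uncertainty principle, {\it Bull. Amer. Math. Soc.} {\bf9} (1983), 129--206.

\bibitem{HT} A. Haraux and L. Tebou, Energy decay estimates for the wave equation with supercritical nonlinear damping, arXiv:2204.11494.

\bibitem{H} L. Hedberg, On certain convolution inequalities, {\it Proc. Amer. Math. Soc.} {\bf36} (1972), 505--510.

\bibitem{KZ12} V. Kalantarov and S. Zelik, Smooth attractors for the Brinkman--Forchheimer equations with fast growing nonlinearities, {\it Commun. Pure Appl. Anal.} {\bf11} (2012), 2037--2054.

\bibitem{KZ} V. Kalantarov and S. Zelik, Asymptotic regularity and attractors for slightly compressible Brinkman--Forchheimer equations, {\it Appl. Math. Optim.} {\bf84} (2021), doi:10.1007/s00245-020-09742-8; arXiv:2006.08382.

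\bibitem{LMZ} C. Liu, F. Meng and C. Zhang, Well-posedness and global attractor for wave equation with displacement dependent damping and super-cubic nonlinearity, arXiv:2505.07255.

\bibitem{So} H. Sohr, {\it The Navier--Stokes Equations. An Elementary Functional Analytic Approach}, Birkh\"auser, Basel, 2001.

\bibitem{St} E. Stein, {\it Harmonic Analysis}, Princeton University Press, Princeton, 1993.

\bibitem{SZ} D. Stone and S. Zelik, The non-autonomous Navier--Stokes--Brinkman--Forchheimer equation with Dirichlet boundary conditions: dissipativity, regularity, and attractors, {\it Proc. Roy. Soc. Edinburgh Sect. A}, published online 2023; arXiv:2210.05580.

\bibitem{W} K.-O. Widman, H\"older continuity of solutions of elliptic systems, {\it Manuscripta Math.} {\bf5} (1971), 299--308.

\end{thebibliography}

\end{document}
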